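\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{The first absolute moment of character sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent The usual proof of the Bombieri--Vinogradov theorem rests on the estimate of Vaughan \cite{Vau}
\begin{equation}\label{1.1}
\sum_{q\le Q}\frac{q}{\phi(q)}\ \sumstar_{\chi \bmod q}|\psi(x,\chi)|
\ll \big(x+x^{5/6}Q+x^{1/2}Q^2\big)(\log xQ)^4,
\end{equation}
where $\psi(x,\chi)=\sum_{n\le x}\Lambda(n)\chi(n)$ and the star restricts the sum to primitive characters. Once $Q\ge x^{1/2}$, Cauchy--Schwarz and the large sieve give the sharper bound $Q^2\sqrt{x\log x}$. This is the size to be expected if the values $\chi(p)$ behave independently. The problem considered here is to prove the matching lower bound.

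When $Q$ is larger than $x$ one can compare the second and fourth moments of $\psi(x,\chi)$. For smaller $Q$ the large sieve bound for the fourth moment is too big by a factor $(x/Q)^2$, and the comparison loses a factor $x/Q$. The pointwise bound supplied by the Generalized Riemann Hypothesis still loses a power of $\log x$. Good lower bounds are known for the variance of primes in progressions (see Friedlander and Goldston \cite{FG}, and Harper and Soundararajan \cite{HS}), but a mean square may come from a thin set of characters. This does happen for sums over all integers: Harper \cite{Har2} showed that the average of $|\sum_{n\le x}\chi(n)|$ over the characters to a prime modulus $q$ is $o(\sqrt x)$ when $x$ and $q/x$ tend to infinity. To our knowledge the order of the sum in \eqref{1.1} was not known for $Q=x^{\vartheta}$ with any $\frac12<\vartheta<1$, even conditionally. We determine it for all such $\vartheta$.

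\begin{theorem}\label{thm1}
Let $\epsilon>0$, let $x$ be large, and suppose that $x^{1/2+\epsilon}\le Q\le x$. Then
$$
\sum_{q\le Q}\frac{q}{\phi(q)}\ \sumstar_{\chi \bmod q}|\psi(x,\chi)|\asymp_\epsilon Q^2\sqrt{x\log x}.
$$
Moreover $|\psi(x,\chi)|\gg_\epsilon\sqrt{x\log x}$ for $\gg_\epsilon Q^2$ primitive characters of conductor at most $Q$.
\end{theorem}

The lower bound uses no information on the distribution in progressions of the primes being summed. It is a consequence of the following inequality, which is of the right order for every set of primes of positive relative density.

\begin{theorem}\label{thm2}
In the range of Theorem \ref{thm1}, let $a_p\ge0$ be weights on the primes $\sqrt x<p\le x$, not all zero. Then
$$
\sum_{Q/2\le q\le Q}\frac1{\phi(q)}\sum_{\chi \bmod q}\Big|\sum_p a_p\chi(p)\Big|
\gg_\epsilon \frac{Q\log x}{x}\Big(\sum_p a_p\Big)^2\Big(\sum_p a_p^2\Big)^{-1/2}.
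$$
\end{theorem}

For a single modulus $q$, orthogonality evaluates the second moment when $x\le q$, and the fourth moment when $x\le\sqrt q$. Here too we can treat the range in between.

\begin{theorem}\label{thm3}
Let $q$ be a large prime, and suppose that $q^{1/2+\epsilon}\le x\le q^{1-\epsilon}$. Then
$$
\frac1{\phi(q)}\sum_{\chi \bmod q}|\psi(x,\chi)|\asymp_\epsilon\sqrt{x\log x}.
$$
\end{theorem}

These results give orders of magnitude only. We do not obtain asymptotic formulae, and we do not reach $Q\le x^{1/2}$. When $Q<x^{2/3+\epsilon}$ the proofs of Theorems \ref{thm1} and \ref{thm2} use the recent theorem \cite{OAI} that no Dirichlet $L$-function vanishes in the half-plane $\mathrm{Re}(s)>\frac78$. For larger $Q$, and for Theorem \ref{thm3}, only classical tools are needed.

As is customary for small moments (see for instance \cite{HeS}), we apply H\"older's inequality with a test function. Ours is $\tau(\chi)B(\chi)$, where $\tau(\chi)$ is the Gauss sum and $B(\chi)$ is a linear combination of terms $\chi(d)\overline{\chi}(k)$ with $d/k\asymp x/Q$. It is modelled on the Poisson dual of the truncated divisor sums used in \cite{FG}. The correlation of $\chi(p)$ with $\tau(\chi)$ itself was studied in \cite{LOP}. The gain is that $B(\chi)$ has length about $x/Q$, so that $B(\chi)^2$ is shorter than $Q^2$ and its mean square can be found by the asymptotic large sieve of Conrey, Iwaniec, and Soundararajan \cite{CIS1,CIS2}. In general this would produce off-diagonal main terms, and errors that the known zero density estimates do not control for $Q$ near $x^{1/2}$. We avoid both by building $B$ from many short factors, each of which has mean zero and yet correlates with the M\"obius function.

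\section{Construction of the test function}

\noindent Until Section 7 we fix $0<\epsilon\le\frac1{10}$, on which all implied constants may depend, and suppose that $x^{1/2+\epsilon}\le Q\le x$. The letters $p$ and $\ell$ denote primes. Put
$$
\LL=\log x,\qquad \rho=\frac xQ,\qquad z=x^{\epsilon/20},\qquad y=z^{1/1000},\qquad K=y^3,
$$
so that
\begin{equation}\label{2.1}
1\le\rho\le x^{1/2}z^{-20},\qquad \rho\le Qz^{-40}.
\end{equation}
We use the additive and multiplicative large sieve inequalities \cite[Chapter 27]{Dav} freely, along with two facts about Gauss sums. First,
\begin{equation}\label{2.2}
\frac1{\phi(q)}\sum_{\chi \bmod q}|\tau(\chi)|^2\Big|\sum_n c_n\chi(n)\Big|^2
=\sumstar_{a \bmod q}\Big|\sum_{(n,q)=1}c_n\,e\Big(\frac{an}q\Big)\Big|^2,
\end{equation}
where $a$ runs over reduced residues. Second, if $\chi \bmod cr$ has conductor $r$, then
\begin{equation}\label{2.3}
\frac{|\tau(\chi)|^2}{\phi(cr)}\le\frac1{\phi(c)}\,\frac r{\phi(r)}.
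\end{equation}

By a \emph{polynomial} we mean a formal finite sum
$$
F(f)=\sum_{d,k}\beta(d,k)\frac{f(d)\overline{f(k)}}{\sqrt{dk}},
$$
to be evaluated at completely multiplicative functions $f$. Common factors of $d$ and $k$ are not cancelled. A \emph{random} $f$ is one whose values $f(p)$ are independent, each being either identically zero or uniform on the unit circle. All our bounds are uniform in the set of primes at which $f$ vanishes. We write $f_t(n)=f(n)n^{-it}$, and note that for random $f$ this has the same law as $f$.

To a polynomial $F$ we attach the number $\SG(F)=\sum_{d,k}\beta(d,k)\Phi(d,k)$, where
\begin{equation}\label{2.4}
\Phi(d,k)=\frac1k\,\frac{\phi(dk)}{dk}\,\frac{\mu(d_0)}{\phi(d_0)},\qquad d_0=\frac d{(d,k)}.
\end{equation}
If $F_1$ and $F_2$ involve disjoint sets of primes, then $\SG(F_1F_2)=\SG(F_1)\SG(F_2)$. Also
$$
\Phi(d,1)=\frac{\mu(d)}d,\qquad \Phi(1,k)=\frac{\phi(k)}{k^2},\qquad \Phi(p,p)=\Phi(1,p).
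$$

The test function has a factor coming from the primes up to $y$. Define $v_p$ by
$$
1+v_p=\Big(1+\frac{\overline{f(p)}}{\sqrt p}\Big)\Big(1-\frac{f(p)}{\sqrt p}\Big),
$$
so that $\SG(v_p)=1/p$ and $|1+v_p|=|1-f(p)^2/p|$. We truncate the product of these factors as in the Brun--Hooley sieve \cite{FH}. For $j\ge1$ let $I_j$ be the set of primes in $(y^{e^{-j}},y^{e^{1-j}}]$, and put
$$
U_j=\sum_{\substack{S\subseteq I_j\\ |S|\le j}}\ \prod_{p\in S}v_p,\qquad U=\prod_{j\ge1}U_j.
$$
The coefficients of $U$ lie in $\{0,\pm1\}$. They are supported on $d,k\le K$, because $\sum_j je^{1-j}<3$.

A second factor adjusts the ratio $d/k$. Given $X$ and $\Delta$, set
\begin{align*}
P(f)&=\frac1\Delta\sum_{X<p\le Xe^\Delta}\frac{f(p)\log p}{\sqrt p},\\
P^*(f)&=\frac1\Delta\sum_{X^2<p\le X^2e^{2\Delta}}\Big(1-\Big|\frac{\log (p/X^2)}{\Delta}-1\Big|\Big)\frac{f(p)\log p}{\sqrt p}.
\end{align*}
We distinguish two cases.

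\smallskip
\noindent\emph{Case I: $Q\ge x^{2/3+\epsilon}$.} Take $X=z$, $\Delta=\frac12\log z$, and $\Gamma(f)=P(\overline f)^2$.

\smallskip
\noindent\emph{Case II: $Q<x^{2/3+\epsilon}$.} Now $\rho>z^{16}$, and we take
$$
m=\Big\lfloor\frac{\log(\rho/z^4)}{12\log z}\Big\rfloor,\qquad X^{2m}=\frac\rho{z^4},\qquad \Delta=\frac{\log z}m,\qquad \Gamma=(P^2-P^*)^m.
$$
Thus $1\le m\ll1$ and $z^6\le X\le z^{12}$. The terms of $\Gamma$ have $k=1$ and $\rho/z^4<d\le\rho/z^2$.

\smallskip
From now on $\beta(d,k)$ denotes the coefficients of $U\Gamma$. They are real and bounded.

\begin{lemma}\label{lem1}
We have $\SG(U\Gamma)\gg\LL$ and $\sum_{d,k}|\beta(d,k)\Phi(d,k)|\ll\LL^3$. For random $f$ we have $\E|U(f)\Gamma(f)|^4\ll1$.
\end{lemma}

\begin{proof}
The factors $U_j$ and $\Gamma$ involve disjoint sets of primes, so we may treat them separately. Since $\Delta\asymp\LL$, the prime number theorem gives $\SG(\Gamma)=1+o(1)$ in Case I. In Case II each prime carries the sign $\mu(p)=-1$ and repeated primes are negligible, so $\SG(\Gamma)=2^m+o(1)$. In both cases the corresponding sum of absolute values is bounded. All fixed moments of $P$ and $P^*$ are bounded, whence $\E|\Gamma|^4\ll1$.

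Next, $\sum_{p\in I_j}1/p\ll1$. The number $\SG(U_j)=\sum_{|S|\le j}\prod_{p\in S}p^{-1}$ is at least $1$, and it differs from $\prod_{p\in I_j}(1+1/p)$ by at most $2^{-j}\prod_{p\in I_j}(1+2/p)\ll2^{-j}$. Hence $\SG(U)\gg\prod_{p\le y}(1+1/p)\gg\LL$. The sum of absolute values is at most $\prod_{p\le y}(1+3/p)\ll\LL^3$.

Finally, $\E v_p\ll1/p$ and $v_p\ll p^{-1/2}$. For $|\xi|=2$ it follows that $\E|1+\xi v_p|^4=1+O(1/p)$, so that $\prod_{p\in I_j}(1+\xi v_p)$ has bounded $L^4$ norm. By Cauchy's formula the coefficient of $\xi^i$ in this product has $L^4$ norm $O(2^{-i})$. Therefore
$$
\|U_j\|_4\le\prod_{p\in I_j}\|1+v_p\|_4+O(2^{-j})=\prod_{p\in I_j}\big(1+O(p^{-2})\big)+O(2^{-j}),
$$
and multiplying over $j$ gives $\|U\|_4\ll1$.
\end{proof}

Fix non-negative smooth functions $w$ and $W$, not identically zero, supported on $[5,6]$ and on $[\frac12,1]$ respectively. Define
\begin{equation}\label{2.5}
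B(f)=\sum_{d,k}\beta(d,k)\sum_\ell\frac{\log\ell}{\LL}\,\frac{f(d\ell)\overline{f(k)}}{\sqrt{d\ell k}}\,w\Big(\log\frac{d\ell}{\rho k}\Big).
\end{equation}
The primes $\ell$ that contribute satisfy $\ell>z^{3/2}$ in Case I, and $z<\ell<z^5$ in Case II. In either case none of them occurs in $U\Gamma$. Every non-zero term has
\begin{equation}\label{2.6}
k\le Kz^3,\qquad d\ell\le e^6\rho Kz^3.
\end{equation}

\begin{lemma}\label{lem2}
For random $f$ we have $\E|B(f)|^4\ll\LL^{-2}$.
\end{lemma}

\begin{proof}
We condition and apply Plancherel's theorem, as in \cite{Har1}. Write
$$
B(f)=\sum_\ell\frac{f(\ell)\log\ell}{\LL\sqrt\ell}H(\log\ell),\qquad
H(v)=\sum_{d,k}\beta(d,k)\frac{f(d)\overline{f(k)}}{\sqrt{dk}}\,w\Big(v+\log\frac d{\rho k}\Big).
$$
The function $H$ is independent of the $f(\ell)$ that occur. Given $H$, the fourth moment of $B(f)$ is at most twice the square of
$$
\sum_{\ell\le x}\frac{(\log\ell)^2}{\LL^2\ell}|H(\log\ell)|^2\ll\frac1\LL\sum_{n\in\mathbb Z}\ \max_{n\le v\le n+1}|H(v)|^2\ll\frac1\LL\int\big(|H|^2+|H'|^2\big)\,dv.
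$$
With $\widetilde w(t)=\int w(v)e^{itv}dv$ we have $\int H(v)e^{itv}dv=\rho^{it}\widetilde w(t)(U\Gamma)(f_t)$. So the last integral is
$$
\ll\int(1+t^2)|\widetilde w(t)|^2|(U\Gamma)(f_t)|^2dt.
$$
This has bounded mean square, by Cauchy--Schwarz and Lemma \ref{lem1}.
\end{proof}

Let $A(\chi)=\sum_pa_p\chi(p)$ be as in Theorem \ref{thm2}. The two quantities we must estimate are
\begin{align*}
\mathcal C&=\sum_q\frac{W(q/Q)}{\phi(q)}\sum_{\chi \bmod q}A(\chi)\,\overline{\tau(\chi)B(\chi)},\\
\mathcal M&=\sum_q\frac{W(q/Q)}{\phi(q)}\sum_{\chi \bmod q}|\tau(\chi)|^2|B(\chi)|^4.
\end{align*}
Section 3 gives a lower bound for $\mathcal C$. The upper bound for $\mathcal M$ occupies Sections 4 and 5, and the two are combined in Section 6.

\section{The correlation $\mathcal C$}

\begin{proposition}\label{prop1}
We have $|\mathcal C|\gg Q\rho^{-1/2}\sum_pa_p$.
\end{proposition}

\begin{proof}
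Write $D=d\ell$ and $\xi=\log(D/\rho k)$. By orthogonality,
\begin{equation}\label{3.1}
\mathcal C=\sum_pa_p\sum_{d,k,\ell}\beta(d,k)\frac{\log\ell}{\LL}\frac{w(\xi)}{\sqrt{Dk}}\sum_{(q,pDk)=1}W\Big(\frac qQ\Big)e\Big(-\frac{pk\overline D}q\Big).
\end{equation}
We drop the condition $p\nmid q$ from the inner sum, at a cost of $O(Q/\sqrt x)$. Let $D_0/k_0$ be the fraction $D/k$ in lowest terms. Reciprocity gives
$$
e\Big(-\frac{pk\overline D}q\Big)=e\Big(\frac{pk_0\overline q}{D_0}\Big)\,e\Big(-\frac px\,e^{-\xi}\,\frac Qq\Big).
$$
The first factor depends only on $q \bmod Dk$, and the second is a function of $q/Q$ with bounded derivatives. By \eqref{2.1} and \eqref{2.6} we have $Dk\le\rho z^7\le Q/z$. Poisson summation therefore shows that, in any residue class modulo $Dk$, the sum of $W(q/Q)$ times the second factor is $QJ(p,\xi)/(Dk)+O(x^{-10})$, where
$$
J(p,\xi)=\int W(u)\,e\Big(-\frac{pe^{-\xi}}{xu}\Big)du.
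$$
Since $D<\sqrt x<p$ we have $(pk_0,D_0)=1$, and so the first factor sums to $\mu(D_0)\phi(Dk)/\phi(D_0)$ over the reduced classes. The inner sum in \eqref{3.1} is thus
$$
Qk\,\Phi(D,k)J(p,\xi)+O(Q/\sqrt x).
$$

Each $D$ has $O(1)$ representations as $d\ell$. Hence the error term contributes $\ll Qx^{-1/2}(\rho z^7)^{1/2}\sum_pa_p$ to $\mathcal C$, which is negligible by \eqref{2.1}. In the main term we use $\Phi(D,k)=-\Phi(d,k)/\ell$ and $\sqrt{k/D}=\rho^{-1/2}e^{-\xi/2}$, and obtain
$$
-\frac Q{\LL\sqrt\rho}\sum_pa_p\sum_{d,k}\beta(d,k)\Phi(d,k)\sum_\ell\frac{\log\ell}\ell\,w(\xi)e^{-\xi/2}J(p,\xi).
$$
As $\ell>z$, the prime number theorem evaluates the sum over $\ell$ as
$$
\int w(\xi)e^{-\xi/2}J(p,\xi)\,d\xi+O(\LL^{-4}).
$$
The integral does not depend on $d$ or $k$. Its real part is $\gg1$, because $0<pe^{-\xi}/(xu)\le2e^{-5}$ throughout. The proposition now follows from the first two assertions of Lemma \ref{lem1}.
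\end{proof}

\section{The fourth moment $\mathcal M$: reduction to major arcs}

\noindent In this section and the next we show that
\begin{equation}\label{4.1}
\mathcal M\ll Q^2\LL^{-2}.
\end{equation}
Case I is immediate. We use $|\tau(\chi)|^2\le q$ and expand $|B(\chi)|^4$. Orthogonality gives a congruence modulo $q$ between two positive integers, both at most $\rho^2z^{13}<Q/2$ by \eqref{2.6}. These integers must be equal. So the average of $|B(\chi)|^4$ modulo $q$ equals $\E|B(f)|^4$, where $f$ is random and vanishes at the primes dividing $q$, and Lemma \ref{lem2} applies.

Suppose now that we are in Case II, and put
$$
N=\rho^2z,\qquad R=\frac{Nz}Q.
$$
From \eqref{2.1} we see that
\begin{equation}\label{4.2}
N\le Q^2/z,\qquad R\le X^{2m}z^{-34}.
\end{equation}
Let $\mathfrak M(Y)$ be the set of $\theta\in\mathbb R/\mathbb Z$ such that $\|s\theta\|\le Y/Q$ for some positive integer $s\le R$. It is empty if $R<1$. Writing $c_q(n)$ for the Ramanujan sum, set
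$$
F_h(n)=\sum_{(q,h)=1}W\Big(\frac qQ\Big)c_q(n).
$$
The next lemma is an additive form of the asymptotic large sieve. The division according to the size of the M\"obius variable, and the passage to the complementary divisor, are those of \cite{CIS1,CIS2}.

\begin{lemma}\label{lem3}
Let $h\le z^{1/4}$, and let $S_i(\theta)=\sum_{n\le N}b_i(n)e(n\theta)$ for $i=1,2$. Then
$$
\sum_{n\ne n'}b_1(n)\overline{b_2(n')}F_h(n-n')\ll Q^2\Big(\frac\LL{\sqrt z}\|b_1\|_2\|b_2\|_2+\int_{\mathfrak M(z)}|S_1S_2|\,d\theta\Big).
$$
\end{lemma}

\begin{proof}
Let $v$ be smooth, equal to $1$ on $[-1,1]$ and supported on $[-2,2]$. The left side equals $\int_0^1S_1\overline{S_2}\,E\,d\theta$, where
$$
E(\theta)=\sum_{n\ne0}F_h(n)\,v\Big(\frac nN\Big)e(-n\theta).
$$
The reduced fractions $a/q$ with $q\le Q$ are $Q^{-2}$ apart. Opening the Ramanujan sums, we find for every $\theta$ that
$$
E(\theta)\ll Q^2+\sum_{q\le Q}\ \sumstar_{a \bmod q}\frac N{(1+N\|\theta-a/q\|)^2}\ll Q^2.
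$$
It remains to prove that $E(\theta)\ll Q^2\LL/\sqrt z$ for $\theta\notin\mathfrak M(z)$. Since $c_q(n)=\sum_{cd=q,\,d\mid n}\mu(c)d$, writing $n=dr$ gives
$$
E(\theta)=\sum_{(cd,h)=1}\mu(c)\,d\,W\Big(\frac{cd}Q\Big)\sum_{r\ne0}v\Big(\frac{dr}N\Big)e(-dr\theta).
$$

Consider first the terms with $c>\sqrt z$. By Dirichlet's theorem there is a reduced fraction $b/s$ with $s\le Q/z$ and $|\theta-b/s|\le z/(sQ)$, and necessarily $s>R$. Summing over $r$ and then using Vinogradov's lemma \cite[Chapter 25]{Dav}, we bound these terms by
$$
Q\sum_{d\le Q/\sqrt z}\min\Big(\frac Nd,\frac1{\|d\theta\|}\Big)\ll Q\LL\Big(\frac Ns+\frac Q{\sqrt z}+s\Big)\ll\frac{Q^2\LL}{\sqrt z}.
$$

When $c\le\sqrt z$ the complementary divisor satisfies $|r|\le4Nc/Q$, and we sum over $d$ with $c$ and $r$ fixed. Remove the condition $(d,h)=1$ by M\"obius inversion, writing $d=h_1d'$ with $h_1\mid h$. Then $1\le h_1|r|\le R$, so that $\|h_1r\theta\|>z/Q$. The weight attached to $d'$ is smooth on the scale $Q/(ch_1)\ge Qz^{-3/4}$. By Poisson summation the sum over $d'$ is $O(x^{-10})$, and the lemma follows.
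\end{proof}

To apply this we separate the small primes in $B$ from the rest. Let $P^2-P^*=\sum_ng(n)f(n)/\sqrt n$. Let $\gamma_0(\ell)=(\log\ell)/\LL$ for primes $z<\ell<z^5$, with $\gamma_0=0$ elsewhere, and let $\gamma$ be the Dirichlet convolution of $\gamma_0$ with $m$ copies of $g$. Expanding the two factors $U$ gives
$$
B(f)^2=\sum_\nu u_\nu\,f(d_\nu)\overline{f(k_\nu)}\sum_n\alpha_\nu(n)f(n).
$$
Here $\nu=(d_1,k_1,d_2,k_2)$ runs over at most $K^4$ quadruples of $y$-smooth integers up to $K$, with $d_\nu=d_1d_2$, $k_\nu=k_1k_2$ and $-1\le u_\nu\le1$, and
\begin{equation}\label{4.3}
\alpha_\nu(n)=\frac1{\sqrt n}\sum_{n_1n_2=n}\gamma(n_1)\gamma(n_2)\,w\Big(\log\frac{d_1n_1}{\rho k_1}\Big)w\Big(\log\frac{d_2n_2}{\rho k_2}\Big).
\end{equation}
Put $N_\nu=\rho^2k_\nu/d_\nu$. An integer $n$ in the support of $\alpha_\nu$ lies in $[e^{10}N_\nu,e^{12}N_\nu]$ and has all its prime factors above $z$. It therefore has $O(1)$ divisors, and $\|\alpha_\nu\|_2\ll1$.

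\begin{proposition}\label{prop2}
For each $\nu$ we have
$$
\int_{\mathfrak M(z^2)}\Big|\sum_n\alpha_\nu(n)e(n\theta)\Big|^2d\theta\ll\frac1z.
$$
\end{proposition}

We prove this in Section 5, and first deduce \eqref{4.1} from it. By \eqref{2.2},
$$
\mathcal M=\sum_qW\Big(\frac qQ\Big)\ \sumstar_{a \bmod q}\Big|\sum_{\substack{\nu\\(d_\nu k_\nu,q)=1}}u_\nu\sum_{(n,q)=1}\alpha_\nu(n)\,e\Big(\frac{ad_\nu\overline{k_\nu}n}q\Big)\Big|^2.
$$
Let $\mathcal M'$ be the same expression without the condition $(n,q)=1$. The terms with $(n,q)>1$ may be detected by M\"obius inversion over the $O(1)$ divisors $j>1$ of $q$ having no prime factor up to $z$. A reduced class modulo $q/j$ lifts to at most $j$ classes modulo $q$. So the large sieve gives
\begin{align*}
\sum_{q\le Q}\ \sumstar_{a \bmod q}\Big|\sum_{(n,q)>1}\alpha_\nu(n)e\Big(\frac{an}q\Big)\Big|^2
&\ll\sum_{j>z}j\Big(\frac{Q^2}{j^2}+\frac Nj\Big)\sum_{j\mid n}\alpha_\nu(n)^2\ll\frac{Q^2}z.
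\end{align*}
Multiplication by $d_\nu\overline{k_\nu}$ permutes the reduced classes, so by the triangle inequality $\sqrt{\mathcal M}=\sqrt{\mathcal M'}+O(K^4Q/\sqrt z)$. The error is $o(Q/\LL)$.

Now expand the square in $\mathcal M'$. With $h=d_\nu k_{\nu'}$ and $h'=d_{\nu'}k_\nu$ we get
$$
\mathcal M'=\sum_{\nu,\nu'}u_\nu u_{\nu'}\sum_{n,n'}\alpha_\nu(n)\alpha_{\nu'}(n')F_{hh'}(hn-h'n').
$$
The diagonal terms $hn=h'n'$ sum to $\sum_qW(q/Q)\phi(q)\E|B(f)|^4$, where $f$ is random and vanishes exactly at the primes $p\le y$ dividing $q$. By Lemma \ref{lem2} this is $O(Q^2\LL^{-2})$.

For the remaining terms we use Lemma \ref{lem3}, noting that $hn,h'n'\le N$ and $hh'\le K^8\le z^{1/4}$. The map $\theta\mapsto h\theta$ preserves Lebesgue measure and takes $\mathfrak M(z)$ into $\mathfrak M(z^2)$, and likewise for $h'$. By Cauchy--Schwarz and Proposition \ref{prop2}, the off-diagonal terms therefore contribute
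$$
\ll K^8Q^2\big(\LL z^{-1/2}+z^{-1}\big)=o(Q^2\LL^{-2}).
$$
This proves \eqref{4.1}.

\section{The major arcs}

\noindent Here we prove Proposition \ref{prop2}, and we may assume that $R\ge1$. The weights in $P^*$ were chosen for the sake of the following lemma, which is the only place where \cite{OAI} is used.

\begin{lemma}\label{lem4}
For every character $\chi$ of modulus at most $x^2$, principal or not, and every real $t$,
$$
\sum_n\frac{g(n)\chi(n)}{n^{1+it}}\ll X^{-1/10}\log^2\big(x(2+|t|)\big).
$$
\end{lemma}

\begin{proof}
Let $\delta_\chi$ be $1$ for principal $\chi$, and $0$ otherwise. As $L(s,\chi)$ has no zeros with $\mathrm{Re}(s)>\frac78$, Perron's formula with the contour moved to $\mathrm{Re}(s)=\frac89$ gives, for $2\le Y\le x$,
$$
\sum_{p\le Y}\chi(p)p^{-it}\log p=\delta_\chi\frac{Y^{1-it}}{1-it}+O\Big(Y^{9/10}\log^2\big(x(2+|t|)\big)\Big).
$$
Evaluate $P$ and $P^*$ at $f(p)=\chi(p)p^{-1/2-it}$, where both are bounded. By partial summation their values are, up to errors of the size claimed,
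$$
\delta_\chi X^{-it}\int_0^1e^{-it\Delta u}du\qquad\text{and}\qquad\delta_\chi X^{-2it}\int_0^2(1-|u-1|)e^{-it\Delta u}du.
$$
The second expression is the square of the first, so the main terms cancel in $P^2-P^*$.
\end{proof}

\subsection{Passing to Dirichlet polynomials}
Every point of $\mathfrak M(z^2)$ has the form $b/s+\lambda$ with $s\le R$, $(b,s)=1$ and $|\lambda|\le z^2/(sQ)$. We sort the terms $n$ according to $j=(n,s)$, which takes $O(1)$ values for each $s$, and write $s=js'$. By \eqref{2.2},
\begin{multline}\label{5.1}
\sumstar_{b \bmod s}\Big|\sum_{(n,s)=j}\alpha_\nu(n)\,e\Big(\frac{bn}s+n\lambda\Big)\Big|^2\\
\le\frac j{\phi(s')}\sum_{\chi \bmod s'}|\tau(\chi)|^2\Big|\sum_n\alpha_\nu(jn)\chi(n)e(jn\lambda)\Big|^2.
\end{multline}
Put $\mathcal D(t)=\sum_n\alpha_\nu(jn)\chi(n)(jn)^{-1-it}$. Let $v_1$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on $[e^{10},e^{12}]$. By Mellin inversion the last sum over $n$ in \eqref{5.1} equals
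$$
\frac1{2\pi}\int_{-\infty}^\infty\mathcal D(t)\int_0^\infty v_1\Big(\frac u{N_\nu}\Big)e(\lambda u)u^{it}\,du\,dt.
$$
Let $T_s=2z^2R/s$, so that $T_s\ge z(1+N_\nu|\lambda|)$. Integration by parts in $u$ shows that $|t|>T_s$ contributes $O(x^{-10})$. What is left is a Fourier transform in $\lambda$, and two applications of Plancherel's theorem give
\begin{equation}\label{5.2}
\int_{|\lambda|\le z^2/(sQ)}\Big|\sum_n\alpha_\nu(jn)\chi(n)e(jn\lambda)\Big|^2d\lambda\ll N_\nu\int_{-T_s}^{T_s}|\mathcal D(t)|^2dt+x^{-10}.
\end{equation}
Next apply Fourier inversion to the function $e^{-\xi/2}w(\xi)$ in \eqref{4.3}. With $\gamma_t(n)=\gamma(n)n^{-it}$ this gives
$$
\alpha_\nu(n)=N_\nu^{-1/2}\iint\omega(t_1,t_2)\,(\gamma_{t_1}*\gamma_{t_2})(n)\,dt_1dt_2,
$$
where $\omega$ decays rapidly, uniformly in $\nu$. In view of \eqref{5.1}, \eqref{5.2} and Minkowski's inequality, it suffices to show for each $j\le R$ that
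\begin{multline}\label{5.3}
\sum_{s'\le R/j}\ \sum_{\chi \bmod s'}\frac{|\tau(\chi)|^2}{\phi(s')}\int_{|t|\le T_{js'}}\Big|\sum_n\frac{(\gamma_{t_1}*\gamma_{t_2})(jn)\chi(n)}{n^{1+it}}\Big|^2dt\\
\ll X^{-1/5}\big(\log(x+|t_1|+|t_2|)\big)^{O(1)}.
\end{multline}
Indeed this is to be summed over $j$ with weight $1/j$, and $X^{1/5}\ge z^{6/5}$.

\subsection{A factor of mean zero survives}
Write $\gamma_{t_1}*\gamma_{t_2}=f_1*\cdots*f_M$ with $M=2m+2$, where $2m$ of the factors are twists of $g$ by $n^{-it_1}$ or $n^{-it_2}$, and two are twists of $\gamma_0$. If $j\mid n_1\cdots n_M$, define successively $j_i=(n_i,j/(j_1\cdots j_{i-1}))$. In this way the sum over $n$ in \eqref{5.3} becomes
\begin{equation}\label{5.4}
\sum_{j_1\cdots j_M=j}\ \prod_{i=1}^M\ \sum_{(n,\,j_{i+1}\cdots j_M)=1}\frac{f_i(j_in)\chi(n)}{n^{1+it}}.
\end{equation}
Only $O(1)$ factorizations of $j$ contribute, and we fix one of them.

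If $f_i$ is a twist of $g$ and $j_i>1$, then $j_i>X$. But $j\le R<X^{2m}$ by \eqref{4.2}. Hence $j_i=1$ for at least one of the $2m$ twists of $g$. After absorbing the coprimality condition into the character, Lemma \ref{lem4} bounds that factor of \eqref{5.4} by $X^{-1/10}\log^2(x+|t_1|+|t_2|)$. As in \cite{MR}, we combine this pointwise bound for a short factor with a mean value estimate for the others.

The product of the other factors has the form $\sum_n\kappa(n)\chi(n)n^{-1-it}$. Here $\kappa$ is bounded, independent of $\chi$ and $t$, and supported on $X^{4m-2}/j\le n\le x^2$. Write $s'=cr$, where $r$ is the conductor of $\chi$, and use \eqref{2.3}. Fix $c$, and restrict $r$ to a dyadic range $R_1/2<r\le R_1$ with $R_1\le2R/j$. Then $|t|\le T=4z^2R/(jR_1)$. Gallagher's hybrid large sieve \cite{Gal} states that, for $T\ge1$,
$$
\sum_{r\le R_1}\ \sumstar_{\chi \bmod r}\int_{-T}^T\Big|\sum_nc_n\chi(n)n^{-it}\Big|^2dt\ll\sum_n(n+R_1^2T)|c_n|^2.
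$$
We take $c_n=\kappa(n)/n$ for $(n,c)=1$, and $c_n=0$ otherwise. By \eqref{4.2} and $X\le z^{12}$,
$$
R_1^2T\ll z^2R^2/j^2\le X^{4m-2}/j,
$$
so the right side is $O(\LL)$. The weights $r/\phi(r)$ and the sums over $R_1$ and $c$ cost a further factor $\LL^{O(1)}$. This establishes \eqref{5.3}, and with it Proposition \ref{prop2}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\noindent Let $\Sigma$ denote the left side in Theorem \ref{thm2}. By \eqref{2.3} and the large sieve,
\begin{align*}
\mathcal V:=\sum_{q\le Q}\ \sum_{\chi \bmod q}\frac{|\tau(\chi)A(\chi)|^2}{\phi(q)}
&\ll\sum_{c\le Q}\frac1{\phi(c)}\Big(\frac{Q^2}{c^2}+x\Big)\sum_pa_p^2\ll Q^2\sum_pa_p^2.
\end{align*}
H\"older's inequality gives $|\mathcal C|\ll\Sigma^{1/2}\mathcal V^{1/4}\mathcal M^{1/4}$. Inserting Proposition \ref{prop1} and \eqref{4.1}, we find that
$$
\Sigma\gg\frac\LL\rho\Big(\sum_pa_p\Big)^2\Big(\sum_pa_p^2\Big)^{-1/2},
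$$
which is Theorem \ref{thm2}.

Now take $a_p=\log p$, so that $\Sigma\gg Q\sqrt{x\LL}$. Replacing $\chi$ by the primitive character that induces it changes $A(\chi)$ by $O(\LL)$. The sum of $1/\phi(q)$ over the multiples of $r$ in $[Q/2,Q]$ is $O(1/\phi(r))$. Therefore
\begin{equation}\label{6.1}
\sum_{r\le Q}\frac1{\phi(r)}\ \sumstar_{\chi \bmod r}|A(\chi)|\gg Q\sqrt{x\LL}.
\end{equation}
On the other hand, Cauchy--Schwarz and the large sieve show that for $Y\ge1$
$$
\sum_{r\le Y}\frac r{\phi(r)}\ \sumstar_{\chi \bmod r}|A(\chi)|\ll Y\big(Y+\sqrt x\big)\sqrt{x\LL}.
$$
Summing dyadically, the terms with $r\le\delta Q$ contribute $\ll(\delta Q+\sqrt x\LL)\sqrt{x\LL}$ to \eqref{6.1}. If $\delta$ is a small enough constant, \eqref{6.1} thus holds with $r$ restricted to $(\delta Q,Q]$, and so
$$
\sum_{r\le Q}\frac r{\phi(r)}\ \sumstar_{\chi \bmod r}|A(\chi)|\gg Q^2\sqrt{x\LL}.
$$
The same argument bounds the corresponding sum of $|\psi(x,\chi)-A(\chi)|$ by $O(Q^2x^{1/4}\LL)$, and that of $|\psi(x,\chi)|$ by $O(Q^2\sqrt{x\LL})$. This proves the first assertion of Theorem \ref{thm1}.

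For a small constant $c>0$, the characters with $|\psi(x,\chi)|\ge c\sqrt{x\LL}$ account for at least half of the sum in Theorem \ref{thm1}. By Cauchy--Schwarz and the large sieve, their weights $q/\phi(q)$ add up to $\gg Q^2$. Since $\sum_{q\le Q}q^2/\phi(q)\ll Q^2$, a second application of Cauchy--Schwarz shows that there are $\gg Q^2$ such characters.

\section{Proof of Theorem \ref{thm3}}

\noindent There is now no average over the modulus, so we choose a test function whose correlation with the primes is diagonal. Put $\LL=\log x$ and $A(\chi)=\sum_{\sqrt x<p\le x}\chi(p)\log p$, and write $\|\cdot\|_r$ for the normalized $L^r$ norm over the characters modulo $q$. By orthogonality $\|A\|_2\ll\sqrt{x\LL}$ and $\|\psi-A\|_2\ll x^{1/4}\LL$. It is therefore enough to show that $\|A\|_1\gg\sqrt{x\LL}$.

In this section let $y=q^{\epsilon/4}$, and put $\lambda_d=\mu(d)V_0(\log d/\log y)$, where $V_0$ is real, smooth, supported on $[-1,1]$, and $V_0(0)=1$. Let $V(u)=\int\widehat V(\xi)e(u\xi)d\xi$, where $\widehat V\ge0$ is smooth, is supported on $[\frac1{100},\frac1{50}]$, and has integral $1$. Then $\mathrm{Re}\,V\ge\frac12$ on $[0,1]$. Define
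$$
T(\chi)=\sum_d\lambda_d\chi(d)\sum_{n\in\mathbb Z}\chi(n)V\Big(\frac{dn}x\Big).
$$
Averaging $A(\chi)\overline{T(\chi)}$ leads to the congruence $dn\equiv p \bmod q$. The terms with $dn\ne p$ have $|dn|\ge q/2$ and are negligible, while $dn=p$ forces $d=1$. So the real part of the average is $\gg x$, and H\"older's inequality gives
\begin{equation}\label{7.1}
x\ll\|A\|_1^{1/2}(x\LL)^{1/4}\|T\|_4.
\end{equation}

By Poisson summation, for every $\chi \bmod q$,
$$
T(\chi)=\tau(\chi)\frac xq\sum_{d,k\ge1}\frac{\lambda_d}d\chi(d)\overline\chi(k)\widehat V\Big(\frac{kx}{dq}\Big);
$$
note that only $k\le yq/x<q$ contribute. With $w(\xi)=e^{\xi/2}\widehat V(e^\xi)$ it follows that $|T(\chi)|\le\sqrt x\,|B_1(\chi)|$, where
$$
B_1(f)=\sum_{d,k}\lambda_d\frac{f(d)\overline{f(k)}}{\sqrt{dk}}\,w\Big(\log\frac{kx}{dq}\Big).
$$
Since $y^2(yq/x)^2<q$, orthogonality gives $\|B_1\|_4^4=\E|B_1(f)|^4$, with all the $f(p)$ uniform on the circle. We shall prove that
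\begin{equation}\label{7.2}
\E|B_1(f)|^4\ll\LL^{-2},
\end{equation}
which together with \eqref{7.1} gives the theorem.

Put $\sigma=1/\log q$. By Fourier inversion,
$$
w(\xi)=\int\omega_1(t)e^{(-\sigma+it)\xi}dt,\qquad V_0\Big(\frac{\log d}{\log y}\Big)=\int\omega_2(v)d^{-2\sigma-iv}dv,
$$
where $\omega_1(t)\ll_C(1+|t|)^{-C}$ and $\omega_2(v)\ll_C\LL(1+\LL|v|)^{-C}$ for every $C$. Hence
$$
B_1(f)=\iint\omega_1(t)\omega_2(v)\Big(\frac xq\Big)^{-\sigma+it}Z(t,v)\,dt\,dv,
$$
where
$$
Z(t,v)=\prod_{p<q}\Big(1-\frac{f(p)}{p^{1/2+\sigma+it+iv}}\Big)\Big(1-\frac{\overline{f(p)}}{p^{1/2+\sigma-it}}\Big)^{-1}.
$$
Write $Z_i=Z(t_i,v_i)$. The Euler factor of $\E(Z_1Z_2\overline{Z_3Z_4})$ at $p$ is
$$
1-\frac{|p^{it_1}+p^{it_2}-p^{it_3}-p^{it_4}|^2}p+O\Big(\frac1{p^2}+\frac{\sigma\log p}p+\sum_{i=1}^4\frac{\min(1,|v_i|\log p)}p\Big).
$$
Summed over $p<q$, the error terms give $O(1+\sum_i\log(1+\LL|v_i|))$. Put $\delta_{ij}=1+\LL\min(1,|t_i-t_j|)$. Standard bounds for $\zeta(1+\sigma+it)$ show that
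$$
\sum_{p<q}\frac{1-\cos((t_i-t_j)\log p)}p=\log\delta_{ij}+O\big(\log(2+|t_i-t_j|)\big).
$$
It follows that, for some absolute constant $C$,
$$
\E(Z_1Z_2\overline{Z_3Z_4})\ll\Big(\frac{\delta_{12}\delta_{34}}{\delta_{13}\delta_{14}\delta_{23}\delta_{24}}\Big)^2\prod_{i=1}^4(1+|t_i|)^C(1+\LL|v_i|)^C.
$$

By symmetry we may suppose that $\delta_{13}$ is the smallest factor in the denominator. The triangle inequality then gives $\delta_{12}\le2\delta_{23}$ and $\delta_{34}\le2\delta_{14}$, so that the squared ratio is at most $16(\delta_{13}\delta_{24})^{-2}$. The integrals over the $v_i$ are bounded, and
$$
\iint|\omega_1(t_1)\omega_1(t_3)|(1+|t_1|)^C(1+|t_3|)^C\,\frac{dt_1dt_3}{\delta_{13}^2}\ll\frac1\LL,
$$
with the same bound for the integral over $t_2$ and $t_4$. This gives \eqref{7.2}, and Theorem \ref{thm3} follows.

\end{document}
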